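\documentclass[11pt]{article}

\usepackage{amsmath,xspace,amssymb,mathrsfs}

\title{Margolis uniqueness for countable local spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\B}{{\ensuremath{\mathscr B}}\xspace}
\newcommand{\C}{{\ensuremath{\mathscr C}}\xspace}
\newcommand{\F}{{\ensuremath{\mathscr F}}\xspace}
\newcommand{\G}{{\ensuremath{\mathscr G}}\xspace}
\newcommand{\M}{{\ensuremath{\mathscr M}}\xspace}
\newcommand{\Sp}{{\ensuremath{\mathscr S}}\xspace}
\newcommand{\T}{{\ensuremath{\mathscr T}}\xspace}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HZ}{H\mathbb Z}
\newcommand{\HF}{H\mathbb F_p}
\newcommand{\Ab}{\textnormal{\bf Ab}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\ct}{^{\mathrm{ct}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}

\newtheorem{theorem}{Theorem}[section]
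\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{preremark}[theorem]{Remark}
\newenvironment{remark}{\begin{preremark}\rm}{\end{preremark}}

\newcommand{\proof}{\noindent{\sc Proof:}\xspace}
\def\endproof{~\hfill$\Box$\vskip 10pt}

\begin{document}

\maketitle

\begin{abstract}
Margolis conjectured that the stable homotopy category is determined by its
subcategory of finite spectra. This is known for categories with a model, and
in general only modulo phantom maps. We prove it, with phantom maps included
and with no model, for the countable parts of the $\HF$-local, $K(n)$-local,
and $T(n)$-local categories; in the last two cases the equivalence also
respects smash products. Without localizing, we prove it for countable bounded
below torsion spectra, and, at the level of additive categories, for countable
bounded below spectra whose rational homotopy is even and of finite type. The
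conjecture for all spectra remains open.
\end{abstract}

This paper is about how much of the stable homotopy category can be recovered
from the finite spectra.

Write \Sp for the stable homotopy category and \C for the full subcategory of
finite spectra. By a {\em Margolis category} we mean a compactly generated
triangulated category \T, together with an exact equivalence between \C and the
compact objects of \T. In 1983, Margolis \cite[Chapter~2]{Margolis-book}
conjectured that every such \T is equivalent to \Sp. His axioms also include a
smash product, which we shall not need until the final section.

Each object $X$ of \T determines a cohomological functor $hX=\T(-,X)$ on \C,
and the maps which $h$ sends to zero are called {\em phantom}. By Adams'
representability theorem \cite{Adams}, in the general form due to Neeman
\cite{Neeman-Brown-Adams}, the quotient of \T by the phantom maps is the
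category of all cohomological functors on \C. Christensen and Strickland
\cite{CS} showed that the phantom maps form an ideal of square zero, which can
itself be computed from these functors. Thus \Sp and \T are extensions of the
same category by the same bimodule. The difficulty is to compare the two
extensions, and then the two triangulations.

When \T is the homotopy category of a stable model category, the conjecture
holds by the work of Schwede and Shipley \cite{Schwede-Shipley}, and Schwede
\cite{Schwede} proved that the model is then unique. Canonaco, Neeman, and
Stellari \cite{CNS} have recently generalized the conjecture to weakly
approximable categories, and studied it by means of enhancements. Much less is
known when no model is assumed. Neeman \cite{Neeman-determine} recovers from \C
the triangulated category of objects with finitely many non-zero homotopy
groups, all finitely generated; and Krause \cite{Krause} recovers categories of
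homotopy colimits of compact objects, provided that there are no phantom maps
between them. Neither construction reaches a non-zero phantom map.

Our method is to obtain the phantom maps as {\em fractions}. The objects whose
homotopy groups are all finite form a triangulated subcategory \F with no
phantom maps, and this is the same for every \T. Now let $E$ be a countable
spectrum which annihilates the Brown--Comenetz dual of the sphere. Examples are
$\HZ$, $\HF$, the Morava $K$-theories $K(n)$, and the telescopes $T(n)$; here
and below $1\le n<\infty$. We show that every object whose $E$-homology is a
countable torsion group receives an $E$-equivalence from an object of \F. It
follows that the corresponding part of the $E$-localization of \T is a Verdier
quotient of \F, and so is also the same for every \T.

When $E$ is $\HF$, $K(n)$, or $T(n)$, the torsion condition is automatic. This
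settles Margolis' problem for the objects with countable homology in these
three localizations, and in the last two the equivalence is symmetric monoidal
if \T has a smash product. When $E$ is $\HZ$, the localization does not affect
bounded below objects, and we get a result about \T itself: its countable
bounded below torsion objects form a triangulated category equivalent to the
usual one. As an equivalence of categories, this extends to the countable
bounded below objects whose rational homotopy is of finite type and
concentrated in even degrees. These categories contain many phantom maps: see
Remark~\ref{rmk:phantoms}.

We do not prove the full conjecture. Our argument does not reach objects with
uncountable homology; and before localization it does not reach general objects
which are unbounded below, or whose rational homotopy is of infinite type or
occurs in both parities.

Section~\ref{sect:prelim} collects what we need about the functor $h$ and about
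localization. In Section~\ref{sect:finite} we identify the category \F, and in
Section~\ref{sect:replacement} we construct the replacements by objects of \F.
The uniqueness theorem for the local categories follows in
Section~\ref{sect:local}. The last two sections are independent of each other:
Section~\ref{sect:bounded} treats bounded below objects, and
Section~\ref{sect:smash} treats smash products.

For background on triangulated categories we refer to \cite{Neeman-book}, and
on spectra to \cite{Margolis-book,Ravenel}.

\section{Cohomological functors and localization}\label{sect:prelim}

The material in this section is standard. Throughout the paper \T is a Margolis
category, possibly \Sp itself, and we regard \C as a triangulated subcategory
of \T. Recall that \C is equivalent to a category with countably many objects
and morphisms.

Let $h$ be the functor from \T to the category of additive functors
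$\C\op\to\Ab$ given by $hX=\T(-,X)$. It preserves coproducts, sends triangles
to long exact sequences, and reflects isomorphisms. It commutes with
suspension, if we suspend a functor by precomposing with $\Sigma^{-1}$. We put
$\pi_nX=\T(S^n,X)$, and call $X$ {\em countable} or {\em torsion} if each
$\pi_nX$ is so, and {\em bounded below} if $\pi_nX=0$ for $n\ll0$. If each
$\pi_nX$ is countable, torsion, or finite, then so is each value of $hX$, by
induction on cells.

The homotopy colimit of a sequence $X_0\to X_1\to\cdots$ is the cone of the
endomorphism $1-\text{shift}$ of $\bigoplus X_n$. It satisfies
$h(\hocolim X_n)\cong\colim hX_n$, and any compatible family of maps $X_n\to Y$
extends to a map $\hocolim X_n\to Y$. For example, the homotopy colimit $X_\Q$
of $X\xrightarrow{2}X\xrightarrow{3}X\xrightarrow{4}\cdots$ has
$hX_\Q\cong hX\otimes\Q$, and so the fibre of $X\to X_\Q$ is torsion.

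Let $M:\C\op\to\Ab$ be cohomological, and consider the category of pairs
$(C,x)$ with $C\in\C$ and $x\in MC$. It is filtered: direct sums provide upper
bounds, and parallel maps $f$ and $g$ are coequalized in the cone of $f-g$. The
functor $M$ is the colimit of the $hC$ over this category. If $M$ has torsion
values then the pairs with $C$ torsion are cofinal, since an element killed by
$m>0$ extends over the cone of $m:C\to C$. If $M$ has countable values then
there is a cofinal sequence.

\begin{proposition}\label{prop:Milnor}
Every cohomological functor on \C with countable values has the form
$\colim hC_n$ for a sequence of finite spectra $C_n$, which may be taken to be
torsion if the values are torsion. It is therefore isomorphic to $hX$ for a
countable $X\in\T$. Whenever $hX\cong\colim hC_n$, there is for each $Y\in\T$
an exact sequence
$$0\to\lim\nolimits^1\T(\Sigma C_n,Y)\to\T(X,Y)\xrightarrow{\ h\ }
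\Hom(hX,hY)\to0.$$
\end{proposition}

\proof
The first two sentences follow from the discussion above. For the third, the
maps $C_n\to X$ extend to a map $\hocolim C_n\to X$ which is inverted by $h$,
and so is invertible. Now apply $\T(-,Y)$ to the triangle defining
$\hocolim C_n$.
\endproof

Countable objects $X\in\Sp$ and $X'\in\T$, with a chosen isomorphism
$hX\cong hX'$, will be called {\em partners}; we use the isomorphism to identify
$hX$ with $hX'$. By the proposition, each countable object of either category
has a partner in the other, unique up to isomorphism. Each map $f:X\to Y$
between countable objects has a partner $f':X'\to Y'$ with $hf'=hf$, unique up
to a phantom map. The groups of phantom maps $X\to Y$ and $X'\to Y'$ are
isomorphic.

Now let $E$ be a countable spectrum, written as the homotopy colimit of finite
spectra $E^{(m)}$, and let $D$ denote Spanier--Whitehead duality. For $X\in\T$
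we define
$$E_nX=\colim_m\T(\Sigma^nDE^{(m)},X).$$
This is a homological functor, and is the usual one when $\T=\Sp$. It depends
only on $hX$, and as a functor of $hX$ it preserves colimits. In particular
$E_*X$ is the colimit of the countable groups $E_*C$ over the maps $C\to X$
from finite spectra, while $E_*(\hocolim X_n)\cong\colim E_*X_n$ and
$E_*X_\Q\cong E_*X\otimes\Q$.

An {\em $E$-equivalence} is a map inverted by $E_*$. For any full subcategory
\G of \T we write $\G_E$ for the category obtained by inverting the
$E$-equivalences in \G. If \G is a triangulated subcategory, this is the
Verdier quotient by the objects with $E_*X=0$. Thus $\Sp_E$ is Bousfield's
$E$-local category \cite{Bousfield}.

We say that \G is {\em $E$-cofinal} if for each $E$-equivalence $W\to Z$ in \T
with $Z\in\G$, there is an $E$-equivalence $Z_1\to W$ with $Z_1\in\G$. The
following is a case of the dual of \cite[Proposition~7.2.1]{KS}.

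\begin{proposition}\label{prop:cofinal}
If \G is $E$-cofinal, then $\G_E\to\T_E$ is fully faithful, and each map in
$\G_E$ has the form $vu^{-1}$, where $u$ and $v$ are maps in \G and $u$ is an
$E$-equivalence.
\end{proposition}

\section{Objects with finite homotopy groups}\label{sect:finite}

Let $\F(\T)$ be the full subcategory of objects $Z$ for which every $\pi_nZ$ is
finite. No boundedness is required, in either direction. This is a triangulated
subcategory of \T. We shall identify it using the compactness of inverse limits
of finite sets, a device which in homotopy theory goes back at least to
Sullivan \cite{Sullivan}.

\begin{lemma}\label{lemma:nophantom}
The functor $h$ is fully faithful on the full subcategory $\F(\T)\cup\C$.
\end{lemma}

\proof
All the objects are countable, so by Proposition~\ref{prop:Milnor} it suffices
to show that each phantom map $X\to Y$ is zero. This is trivial if $X\in\C$.
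Otherwise $X$ is torsion, and we may take the $C_n$ to be torsion. Then the
groups $\T(\Sigma C_n,Y)$ are finite, whether $Y$ is in $\F(\T)$ or in \C, and
so their $\lim^1$ vanishes.
\endproof

Choosing partners, we therefore obtain an equivalence
$$\Phi:\F(\Sp)\cup\C\to\F(\T)\cup\C$$
which is the identity on \C and satisfies $h\Phi=h$. Since $h$ commutes with
suspension, there is a unique isomorphism $\Phi\Sigma\cong\Sigma\Phi$ compatible
with $h$. We now check that $\Phi$ preserves the distinguished triangles of
$\F(\Sp)$.

Up to isomorphism, such a triangle comes from an inclusion $X\subseteq Y$ of CW
spectra with countably many cells, with quotient $Z$. Exhaust $Y$ by an
increasing sequence of finite subspectra $Y_n$, and put $X_n=X\cap Y_n$ and
$Z_n=Y_n/X_n$. We get a sequence of distinguished triangles
$$X_n\xrightarrow{f_n}Y_n\xrightarrow{g_n}Z_n\xrightarrow{k_n}\Sigma X_n$$
in \C, connected by morphisms of triangles, whose colimit after applying $h$ is
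the image of the given triangle. Let
\begin{equation}\label{candidate}
\Phi X\xrightarrow{f}\Phi Y\xrightarrow{g}\Phi Z\xrightarrow{k}\Sigma\Phi X
\end{equation}
be the result of applying $\Phi$. Its image under $h$ is the same colimit, and
we write $x_n:X_n\to\Phi X$ and $y_n:Y_n\to\Phi Y$ for the coprojections.

Choose a distinguished triangle
$\Phi X\xrightarrow{f}\Phi Y\xrightarrow{g'}W\xrightarrow{k'}\Sigma\Phi X$ in
\T. Let $P_n$ be the set of maps $w:Z_n\to W$ with $wg_n=g'y_n$ and
$k'w=(\Sigma x_n)k_n$. This set is non-empty by the fill-in axiom, since
$fx_n=y_nf_n$; and it is finite, since $W\in\F(\T)$. Restriction along
$Z_n\to Z_{n+1}$ maps $P_{n+1}$ to $P_n$, and so $\lim P_n$ is non-empty. An
element of this limit is a map $h\Phi Z\to hW$, and by
Lemma~\ref{lemma:nophantom} this comes from a map $w:\Phi Z\to W$ with $wg=g'$
and $k'w=k$. The long sequence obtained by applying $h$ to \eqref{candidate} is
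exact, being a sequential colimit of exact sequences. By the five lemma $hw$ is
invertible, hence so is $w$, and \eqref{candidate} is distinguished. We have
shown:

\begin{proposition}\label{prop:finite}
The functor $\Phi$ restricts to an exact equivalence $\F(\Sp)\to\F(\T)$.
\end{proposition}

Since $h\Phi=h$, the functor $\Phi$ preserves homotopy groups and $E$-homology.

\section{The replacement construction}\label{sect:replacement}

Let $I$ be the Brown--Comenetz dual of the sphere \cite{BC}, and for a spectrum
$Y$ let $IY$ be the function spectrum $F(Y,I)$. Thus
$$\pi_iIY\cong\Hom(\pi_{-i}Y,\Q/\Z).$$
If $Y\in\F(\Sp)$ then $IY\in\F(\Sp)$ and the canonical map $Y\to IIY$ is
invertible. If $Y$ is a finite spectrum then $IY\cong DY\wedge I$.

We call a spectrum $E$ {\em admissible} if it is countable and $E\wedge I=0$.
We shall use two sources of examples; others, including $BP$, can be found in
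\cite[Section~7]{Hovey-Palmieri}.

First, Margolis \cite{Margolis-EM} and Lin \cite{Lin} proved that $F(\HF,C)=0$
for every finite spectrum $C$. Hence
$I(\HF\wedge I(S/p))\cong F(\HF,S/p)=0$, and so $\HF\wedge D(S/p)\wedge I=0$.
This has $\HF\wedge I$ as a summand, so $\HF$ is admissible. The homotopy groups
of $\HZ\wedge I$ are then uniquely divisible; they are also torsion, since $I$
is so; thus $\HZ$ is admissible too.

Secondly, suppose that $E$ is countable and $E\wedge\HZ=0$, as is the case for
$K(n)$ and $T(n)$. Then $E$ annihilates every Eilenberg--Mac Lane spectrum. A
bounded above spectrum is the homotopy colimit of its connective covers, each of
which has a finite Postnikov tower, so $E$ annihilates every bounded above
spectrum. In particular $E$ is admissible.

The point of admissibility is that any finite range of homotopy groups can be
removed without changing the homology:

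\begin{lemma}\label{lemma:gap}
Let $E$ be admissible, let $Q\in\F(\T)$, and let $n\ge0$. There is a
distinguished triangle $A\to Q\to J\to\Sigma A$ in $\F(\T)$ with $E_*J=0$ and
with $\pi_iA=0$ for $|i|\le n$.
\end{lemma}

\proof
By Proposition~\ref{prop:finite} we may suppose that $\T=\Sp$. Let $Y\to IQ$ be
the $(-n-2)$-connected cover; it is bounded below and has finite homotopy
groups.

We claim that there are maps $G\to Y$ from finite torsion spectra $G$ whose
cones are as highly connected as we please. Start with $G=0$. If the cone $K$
of $G\to Y$ is $(m-1)$-connected, then $\pi_mK$ is finite, so there is a map
$M\to K$ from a finite torsion Moore spectrum, with bottom cells in dimension
$m$, which is an isomorphism on $\pi_m$. Its cone $K/M$ is $m$-connected. The
fibre of $Y\to K/M$ is an extension of $M$ by $G$, so is again a finite torsion
spectrum. The claim follows by induction.

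We thus obtain a finite torsion spectrum $G$ and a map $G\to IQ$ which is an
isomorphism on $\pi_i$ for $|i|\le n+1$. Put $J=IG$. The dual map
$Q\cong IIQ\to J$ is an isomorphism on $\pi_i$ in the same range, so its fibre
$A$ has $\pi_iA=0$ for $|i|\le n$. Finally $J\in\F(\Sp)$ since $G\in\F(\Sp)$,
and $E\wedge J\cong DG\wedge E\wedge I=0$.
\endproof

We use this to replace a sequence of finite spectra by an $E$-equivalent
sequence in which each homotopy group is eventually constant. The new sequence
is thus a Cauchy sequence, of the kind used in \cite{Krause}, although its terms
are no longer compact.

\begin{theorem}\label{thm:replacement}
Let $E$ be admissible, and let $X$ be an object of \T for which $E_*X$ is a
countable torsion group. Then there is an $E$-equivalence $Z\to X$ with
$Z\in\F(\T)$.
\end{theorem}

\proof
Since $E_*X_\Q=0$, we may replace $X$ by the fibre of $X\to X_\Q$, and so
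suppose that $X$ is torsion. Then $E_*X$ is the filtered colimit of the
countable groups $E_*C$, over the maps $C\to X$ from finite torsion spectra.

We choose a sequence of such spectra over $X$, with maps $c_n:C_n\to C_{n+1}$
and with $C_0=0$, as follows. Enumerate $E_*X$, and as each $C_j$ is chosen,
enumerate the kernel $N_j$ of $E_*C_j\to E_*X$. Choose $C_{n+1}$ so that the
first $n$ elements of $E_*X$ come from $E_*C_{n+1}$, and so that the first $n$
elements of each of $N_0,\ldots,N_n$ vanish in $E_*C_{n+1}$. Then
$\colim E_*C_n\cong E_*X$.

Next we construct objects $Z_n\in\F(\T)$, $E$-equivalences $w_n:Z_n\to C_n$, and
maps $z_n:Z_n\to Z_{n+1}$ with $w_{n+1}z_n=c_nw_n$. Take $Z_0=0$. Given $w_n$,
form a distinguished triangle
$$Z_n\xrightarrow{c_nw_n}C_{n+1}\xrightarrow{\ q\ }Q\to\Sigma Z_n.$$
Then $Q\in\F(\T)$, so we may choose $A\to Q\xrightarrow{j}J$ as in
Lemma~\ref{lemma:gap}. Let $w_{n+1}:Z_{n+1}\to C_{n+1}$ be the fibre of $jq$.
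Then $Z_{n+1}\in\F(\T)$, and $w_{n+1}$ is an $E$-equivalence since $E_*J=0$.
The octahedral axiom for $q$ and $j$ provides a distinguished triangle
$$Z_n\xrightarrow{\ z_n\ }Z_{n+1}\to A\to\Sigma Z_n$$
with $w_{n+1}z_n=c_nw_n$. In particular $z_n$ is an isomorphism on $\pi_i$ for
$|i|<n$.

Let $Z=\hocolim Z_n$. For $n>|i|$ we have $\pi_iZ\cong\pi_iZ_n$, and so
$Z\in\F(\T)$. The maps $Z_n\to C_n\to X$ extend to a map $Z\to X$, and this
induces the isomorphism
$E_*Z\cong\colim E_*Z_n\cong\colim E_*C_n\cong E_*X$.
\endproof

\begin{remark}\label{rmk:necessary}
The condition on $X$ is also necessary: if $Z\in\F(\T)$, then each $E_nZ$ is by
definition a sequential colimit of finite groups.
\end{remark}

\section{Uniqueness of the local categories}\label{sect:local}

Let $E$ be admissible, and write $\T_E\ct$ for the full subcategory of $\T_E$
consisting of those $X$ for which $E_*X$ is a countable torsion group. It is a
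triangulated subcategory, and by Remark~\ref{rmk:necessary} it contains the
objects of $\F(\T)$.

If $W\to Z$ is an $E$-equivalence with $Z\in\F(\T)$, then $E_*W$ is countable
and torsion, so Theorem~\ref{thm:replacement} applies to $W$. Thus $\F(\T)$ is
$E$-cofinal, and the exact functor $\F(\T)_E\to\T_E\ct$ is fully faithful by
Proposition~\ref{prop:cofinal}. By Theorem~\ref{thm:replacement} again, it is
essentially surjective. So we have:

\begin{theorem}\label{thm:quotient}
If $E$ is admissible, then $\T_E\ct$ is equivalent, as a triangulated category,
to the Verdier quotient $\F(\T)_E$.
\end{theorem}

The exact equivalence $\Phi:\F(\Sp)\to\F(\T)$ commutes with $E_*$, and so induces
an exact equivalence $\F(\Sp)_E\to\F(\T)_E$. Applying
Theorem~\ref{thm:quotient} to both \Sp and \T, we get an exact equivalence
$\Phi_E:\Sp_E\ct\to\T_E\ct$.

Suppose that $X\in\Sp_E\ct$ is a countable spectrum, with partner $X'$. An
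$E$-equivalence $Z\to X$ with $Z\in\F(\Sp)$ has a partner $\Phi Z\to X'$, which
is again an $E$-equivalence; thus $\Phi_EX\cong X'$. Suppose next that $E$ is
torsion. Then $E_*C$ is torsion for each finite spectrum $C$, and so $E_*X$ is
torsion for every $X$. The subcategory $\F(\T)\cup\C$ is then also $E$-cofinal,
and its localization is again $\T_E\ct$. Since $\Phi$ is the identity on \C, we
arrive at our main result:

\begin{theorem}\label{thm:main}
For every Margolis category \T and every admissible $E$, there is an exact
equivalence
$$\Phi_E:\Sp_E\ct\to\T_E\ct.$$
Up to isomorphism it is the only functor extending $\Phi:\F(\Sp)\to\F(\T)$, it
commutes with $E_*$, and it sends countable spectra to their partners.

If $E$ is torsion, and in particular if $E$ is $\HF$, $K(n)$, or $T(n)$, then
these categories consist of all the objects with countable $E$-homology, and
$\Phi_E$ commutes up to isomorphism with the two functors from \C.
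\end{theorem}

\section{Bounded below objects}\label{sect:bounded}

In this section we take $E=\HZ$, write $H_*$ for $E_*$, and deduce results about
\T before localization. We have $H_*X\otimes\Q\cong\pi_*X\otimes\Q$ for all
$X\in\T$, since this holds naturally for finite spectra.

Call $X$ {\em even} if $\pi_nX\otimes\Q$ is finite-dimensional for all $n$, and
is zero when $n$ is odd or sufficiently negative. Every torsion object is even,
as are $S$, $\HZ$, $H\Q$, and $MU$. Let $\B(\T)$ consist of the countable, bounded
below, even objects, and let $\G(\T)$ consist of the even objects whose homotopy
groups are all finitely generated. The first two lemmas allow $\G(\T)$ to play
the role previously played by its subcategory $\F(\T)$.

\begin{lemma}\label{lemma:even-faithful}
The functor $h$ is fully faithful on $\G(\T)$.
\end{lemma}

\proof
We must show that a phantom map $W\to Z$ between objects of $\G(\T)$ is zero.
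Passing to partners, we may suppose that $\T=\Sp$, where the argument is
classical. There are no non-zero phantom maps into a spectrum $IY$, since
$\Sp(W,IY)\cong\Hom(\pi_0(W\wedge Y),\Q/\Z)$ is the limit of the groups
$\Sp(C,IY)$ over the finite spectra $C$ mapping to $W$. So our phantom map lifts
to the fibre $R$ of $Z\to IIZ$. On homotopy groups $Z\to IIZ$ is profinite
completion, whence $\pi_nR\cong\pi_{n+1}Z\otimes\widehat\Z/\Z$. Thus $R$ is a
rational spectrum with homotopy only in odd degrees. As $W$ is even,
$\Sp(W,R)=0$.
\endproof

\begin{lemma}\label{lemma:even-replacement}
If $X$ is even and $H_*X$ is countable, then there is an $\HZ$-equivalence
$Z\to X$ with $Z\in\G(\T)$.
\end{lemma}

\proof
Choose a sum of spheres $P$ and a map $P\to X$ which is an isomorphism on
rational homotopy. There are finitely many spheres in each dimension, and the
dimensions are even and bounded below, so $P\in\G(\T)$ by Serre's finiteness
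theorem. The cone $X/P$ has countable torsion homology, so by
Theorem~\ref{thm:replacement} there is an $\HZ$-equivalence $Z_1\to X/P$ with
$Z_1\in\F(\T)$. Let $Z$ be the fibre of $Z_1\to X/P\to\Sigma P$. It is an
extension of $Z_1$ by $P$, so lies in $\G(\T)$. The fill-in axiom gives a map
$Z\to X$, which is an $\HZ$-equivalence by the five lemma.
\endproof

The third lemma shows that nothing is lost in the localization. For $\T=\Sp$ its
first assertion is a familiar result of \cite{Bousfield}.

\begin{lemma}\label{lemma:local}
Let $w:Z\to X$ be an $\HZ$-equivalence between countable objects of \T, and let
$Y$ be bounded below. Then composition with $w$ gives a bijection
$\T(X,Y)\to\T(Z,Y)$ and an injection $\Hom(hX,hY)\to\Hom(hZ,hY)$.
\end{lemma}

\proof
Let $Q$ be the cone of $w$; it is countable and $H_*Q=0$. We claim that each map
$C\to Q$ from a finite spectrum factors through a finite spectrum $C'$ whose top
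cells have arbitrarily low dimension. This is a statement about $hQ$, so in
proving it we may suppose that $Q\in\Sp$. Let $\bar H\to S$ be the fibre of the
unit $S\to\HZ$. For each $s$ the map $\bar H^{\wedge s}\wedge Q\to Q$ is
invertible, and $\bar H^{\wedge s}$ is $(s-1)$-connected. So $C\to Q$ lifts to
$A\wedge Q$, for some map $A\to S$ from a finite spectrum with cells of dimension
at least $s$. By duality it factors as $C\to DA\wedge C\to Q$, and the cells of
$DA\wedge C$ have dimension at most $\dim C-s$. This proves the claim.

Fix $i\in\Z$. Since $Y$ is bounded below, $\T(\Sigma^iC',Y)=0$ once $\dim C'$ is
low enough. Write $hQ\cong\colim hC_n$. By the claim, for each $n$ there is an
$m$ such that $C_n\to C_m$ factors through such a $C'$. Hence the tower
$\T(\Sigma^iC_n,Y)$ has vanishing $\lim$ and $\lim^1$. This holds for all $i$,
so $\T(\Sigma^iQ,Y)=0$ for all $i$ by Proposition~\ref{prop:Milnor}, and the
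first assertion follows.

For the second, let $\gamma:hX\to hY$ satisfy $\gamma\circ hw=0$, and let
$x:C\to X$ be a map from a finite spectrum. Factor $C\to X\to Q$ through a map
$C\to C'$ with $\T(C',Y)=0$, and let $e:F\to C$ be the fibre of $C\to C'$. Then
$xe$ lifts to $Z$, so $\gamma(x)e=\gamma(xe)=0$. Thus $\gamma(x)$ factors through
$C'$, and is zero.
\endproof

By Lemma~\ref{lemma:even-faithful}, the equivalence $\F(\Sp)\to\F(\T)$ extends to
an equivalence $\Phi:\G(\Sp)\to\G(\T)$ with $h\Phi=h$. An object which is
$\HZ$-equivalent to a countable even object is even and has countable homology,
so Lemma~\ref{lemma:even-replacement} applies to it. This has two consequences.
The first is that $\G(\T)$ is $\HZ$-cofinal, so that $\Phi$ induces an
equivalence $\bar\Phi$ between the full subcategories of $\Sp_{\HZ}$ and
$\T_{\HZ}$ on the objects of $\G(\Sp)$ and $\G(\T)$. The second is that for $X$
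countable and even, the morphisms out of $X$ in $\T_{\HZ}$ can be computed using
denominators $Z\to X$ with $Z$ countable. By Lemma~\ref{lemma:local}, therefore,
\begin{equation}\label{bijection}
\T(X,Y)\cong\T_{\HZ}(X,Y)
\end{equation}
whenever $X$ is countable and even, and $Y$ is bounded below.

For each $X\in\B(\Sp)$ choose a partner $\Psi X$, an $\HZ$-equivalence
$w_X:Z_X\to X$ with $Z_X\in\G(\Sp)$, and a partner $w'_X:\Phi Z_X\to\Psi X$ of
$w_X$. For $f:X\to Y$ in $\B(\Sp)$, let $\Psi f$ be the map in \T corresponding
under \eqref{bijection} to
$$w'_Y\circ\bar\Phi(w_Y^{-1}fw_X)\circ(w'_X)^{-1}.$$
This defines a functor $\Psi:\B(\Sp)\to\B(\T)$. It is fully faithful by
\eqref{bijection}, and it is essentially surjective since every object of
$\B(\T)$ has a partner.

To compute $h\Psi f$, write $w_Y^{-1}fw_X=vu^{-1}$ as in
Proposition~\ref{prop:cofinal}. By \eqref{bijection}, the equations
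$$fw_Xu=w_Yv\qquad\text{and}\qquad
\Psi f\circ w'_X\circ\Phi u=w'_Y\circ\Phi v$$
hold in \Sp and in \T respectively. Applying $h$, we see that $hf$ and $h\Psi f$
agree after composition with $h(w_Xu)$, so they are equal by
Lemma~\ref{lemma:local}.

Finally, the torsion objects of $\B(\T)$ form a triangulated subcategory of \T,
which by \eqref{bijection} embeds fully and exactly in $\T_{\HZ}\ct$. For torsion
$X$ we have $Z_X\in\F(\Sp)$, and so on these objects $\Psi$ is isomorphic to the
restriction of the exact equivalence $\Phi_{\HZ}$. Putting all this together:

\begin{theorem}\label{thm:bounded}
For every Margolis category \T there is an equivalence $\Psi:\B(\Sp)\to\B(\T)$
with $h\Psi\cong h$. It restricts to an exact equivalence between the
triangulated categories of countable bounded below torsion objects.
\end{theorem}

\begin{remark}\label{rmk:phantoms}
The functor $h$ is far from faithful on these categories. A countable bounded
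below torsion spectrum $X$ is the homotopy colimit of finite torsion spectra
$C_n$ with a common lower bound. The connecting map
$X\to\Sigma\bigoplus C_n$ is then a phantom map between countable bounded below
torsion spectra, and it is zero only if $X$ is a retract of $\bigoplus C_n$. For
$X=\hocolim S/p^n$, for example, it is non-zero, since $\Z/p^\infty$ is not a
retract of $\bigoplus\Z/p^n$. In the proof of Theorem~\ref{thm:bounded}, such a
map appears as a fraction $vu^{-1}$ of maps in $\F(\Sp)$, each of which is
determined by its image under $h$.
\end{remark}

\section{Smash products}\label{sect:smash}

We now suppose, as Margolis did, that \T has a symmetric monoidal structure
$\wedge$ which is exact and preserves coproducts in each variable, and for which
the inclusion $\C\to\T$ is strong symmetric monoidal. If $E_*Q=0$, then the
objects $Y$ with $E_*(Y\wedge Q)=0$ form a localizing subcategory containing $S$,
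which must be all of \T. So $E$-equivalences are closed under smashing, and
$\T_E$ is symmetric monoidal.

Smashing maps together makes $h$ into a lax symmetric monoidal functor, where
additive functors $\C\op\to\Ab$ are given the Day convolution. The comparison
map $hX\otimes hY\to h(X\wedge Y)$ is invertible when $X$ and $Y$ are in \C. Both
sides send homotopy colimits in either variable to colimits, so it is invertible
for all countable $X$ and $Y$.

\begin{theorem}\label{thm:monoidal}
Let \T have a smash product as above, and let $E$ be a countable spectrum with
$E\wedge\HZ=0$, such as $K(n)$ or $T(n)$. Then the exact equivalence
$\Phi_E:\Sp_E\ct\to\T_E\ct$ can be given the structure of a symmetric monoidal
equivalence.
\end{theorem}

\proof
Since $E\wedge H\Q=0$, the spectrum $E$ is torsion. We saw in
Section~\ref{sect:replacement} that $E$ annihilates all bounded above spectra. So
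in the proof of Lemma~\ref{lemma:gap} we may instead take $J$ to be the $n$th
Postnikov section of $Q$, and then $A$ is $n$-connected. With this choice, the
object $Z$ constructed in Theorem~\ref{thm:replacement} has $\pi_iZ=0$ for
$i\le0$. Thus the bounded below objects of $\F(\T)$ form an $E$-cofinal
subcategory, with localization $\T_E\ct$. The same is true of the full
subcategory $\M(\T)$ consisting of these together with the compact objects.

The subcategory $\M(\Sp)$ contains the unit and is closed under smash products,
since a bounded below spectrum has finite homotopy groups just when it has finite
integral homology groups. As $h$ is strong monoidal on countable objects,
$\M(\T)$ is also closed under smash products. By Lemma~\ref{lemma:nophantom}, the
two functors $h$ are symmetric monoidal equivalences from $\M(\Sp)$ and $\M(\T)$
onto the same category of functors. So $\Phi:\M(\Sp)\to\M(\T)$ is a symmetric
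monoidal equivalence.

Inverting the $E$-equivalences gives a symmetric monoidal equivalence
$$\Sp_E\ct\simeq\M(\Sp)_E\simeq\M(\T)_E\simeq\T_E\ct.$$
It agrees with $\Phi_E$ on the bounded below objects of $\F(\Sp)$, and since
$\Sp_E\ct$ is the localization of these, it is isomorphic to $\Phi_E$.
\endproof

\end{document}
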